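\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{subsection}

\title{The Sharp Local Cut Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}

\newcommand{\powerset}[1]{\operatorname{Pow}(#1)}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ed}{\operatorname{ed}}

\begin{document}
\maketitle

\begin{abstract}
Bernshteyn's Local Cut Lemma extends the Lov\'asz Local Lemma and recovers many results first obtained by entropy compression. We prove a strictly stronger lemma, in which the weights on the edges of a digraph are replaced by a potential on its vertices. Its hypothesis is necessary as well as sufficient: whenever the given probability estimates force the desired event to have positive probability, a potential exists, and a suitable potential gives the best possible lower bound. Given slack and resampling oracles, a potential also yields a randomized algorithm. We then show that every $(k+1)$-critical hypergraph on $n$ vertices whose edges have size at least $3$ has more than $(k-25)n$ edges. The previous bound was $(k-4\sqrt{k})n$, and the new one is optimal up to the value of the constant $25$. We also show that the list chromatic number of a hypergraph with edges of size at least $3$ exceeds its edge density by at most an absolute constant.
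\end{abstract}

\tableofcontents

\section{Introduction}

The Lov\'asz Local Lemma (the LLL) of Erd\H{o}s and Lov\'asz~\cite{EL} shows that unlikely events with few dependencies can all be avoided at once. Its algorithmic proof by Moser and Tardos~\cite{MT} gave rise to the entropy compression method, which outperforms the LLL on several coloring problems. Bernshteyn~\cite{B} explained these gains by a single probabilistic statement, the \emph{Local Cut Lemma} (the LCL). In the notation recalled in Subsection~\ref{subsec:statement}, it reads as follows.

\begin{theo}[Local Cut Lemma, \cite{B}]\label{theo:LCL}
Let $(A,F)$ be a random cut in a digraph $D$ and let $\omega\colon E^s\to[1,\infty)$. Write $\underline{\omega}(x,z)$ for the least product of the values of $\omega$ along a directed $xz$-path. Suppose that every $xy\in E^s$ satisfies
\[
\omega(xy)\ \geq\ 1+\sum_{e\in E(x,y)}\ \min_{z\in R_D(y)}\Pr(e\in F\mid z\in A)\,\underline{\omega}(x,z),
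\]
where conditioning on a null event gives $0$. Then $\Pr(y\in A)\leq\omega(xy)\Pr(x\in A)$ for every $xy\in E^s$.
\end{theo}

Several related tools have appeared since. Wanless and Wood~\cite{WW} turned a counting argument of Rosenfeld~\cite{R} into a general coloring criterion. Achlioptas, Iliopoulos, and Sinclair~\cite{AIS} found a convergence condition for resampling and backtracking algorithms, and used it to make a result of Bernshteyn on acyclic edge colorings constructive. These are sufficient conditions. For the LLL, by contrast, Shearer~\cite{Sh} determined exactly what follows from the dependency graph and the probability bounds; see also~\cite{SS}. We know of no earlier result of this kind for the LCL.

Our main result, the \emph{Sharp Local Cut Lemma} (Theorem~\ref{theo:main}), fills this gap. It asks for one inequality per vertex, where the LCL asks for one per edge of $E^s$, and it uses no products along paths. It implies the LCL, it applies to estimates from which the LCL gives nothing, and by Theorem~\ref{theo:sharp} no better conclusion follows from the same estimates. Theorem~\ref{theo:alg} is an algorithmic version. The proof of the lemma is a maximum principle. It is close in spirit to the use of weighted supremum norms for the Kirkwood--Salsburg equations by Gruber and Kunz~\cite{GK}, and to the matrix norm viewpoint of~\cite{AIS}.

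We also improve the principal new application in~\cite{B}. Kostochka and Stiebitz~\cite{KS} proved that a $(k+1)$-critical hypergraph on $n$ vertices with all edges of size at least $3$ has at least $(k-3k^{2/3})n$ edges. Bernshteyn raised this to $(k-4\sqrt{k})n$, which is the best earlier bound we are aware of. We obtain $(k-25)n$ (Theorem~\ref{theo:critical}). Since there are examples with about $(k-1)n$ edges~\cite{AH,AHZ}, this determines the order of the error term.

Section~\ref{sec:main} contains the three general theorems and their proofs. In Subsection~\ref{subsec:special} we specialize the lemma to families of sets, and in Subsections~\ref{subsec:LCL} and~\ref{subsec:example} we compare it with the LCL. Subsection~\ref{subsec:palettes} gives a coloring criterion in which a vertex may hold several colors at once. We apply it to list colorings in Subsection~\ref{subsec:list} and to critical hypergraphs in Subsection~\ref{subsec:critical}.

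\section{The Sharp Local Cut Lemma}\label{sec:main}

\subsection{Statement of the Sharp LCL}\label{subsec:statement}

We use the terminology of~\cite{B}. Throughout, $D$ is a finite directed multigraph with vertex set $V$ and edge set $E$. The set of edges from $x$ to $y$ is $E(x,y)$, and $E^s$ is the set of ordered pairs $xy$ with $E(x,y)\neq\emptyset$. The set of vertices reachable from $x$, including $x$, is $R_D(x)$. A set $A\subseteq V$ is \emph{out-closed} if no edge leaves it. For such $A$, a set $F\subseteq E$ is an \emph{$A$-cut} if it meets $E(x,y)$ whenever $xy\in E^s$, $x\notin A$, and $y\in A$. A \emph{random cut} is a random pair $(A,F)$ such that, almost surely, $A$ is out-closed and $F$ is an $A$-cut.

In applications one knows only upper bounds on the relevant probabilities, so we make these bounds part of the data.

\begin{defn}
A \emph{profile} $p$ assigns to each edge $e$ a nonempty set $Z(e)\subseteq V$ and a number $p(e,z)\in[0,\infty)$ for each $z\in Z(e)$. A random cut \emph{obeys} $p$ if for all $xy\in E^s$, $e\in E(x,y)$, and $z\in Z(e)$,
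\begin{equation}\label{eq:obey}
\Pr(e\in F,\ x\notin A,\ y\in A)\ \leq\ p(e,z)\Pr(z\in A).
\end{equation}
\end{defn}

\begin{remk}\label{remk:cond}
If $z\in R_D(y)$, then $y\in A$ implies $z\in A$, so \eqref{eq:obey} follows from $\Pr(e\in F\mid z\in A)\leq p(e,z)$. These are the estimates used by the LCL. We do not require $z$ to be reachable from $y$.
\end{remk}

A \emph{step} is an ordered pair $(x,y)$ of distinct vertices with $xy\in E^s$ or $yx\in E^s$. A \emph{route} from $s$ to $v$ is a sequence $s=x_0,\ldots,x_\ell=v$, with $\ell\geq0$, in which each $(x_{j-1},x_j)$ is a step. We use the convention $0\cdot\infty=0$.

\begin{defn}\label{defn:potential}
Fix a profile $p$. For a function $h\colon V\to[1,\infty]$, the \emph{cost} of a step $(x,y)$ is
\[
c_h(x,y)\coloneqq
\begin{cases}
0&\text{if }yx\in E^s,\\[2pt]
\displaystyle\sum_{e\in E(x,y)}\ \min_{z\in Z(e)}p(e,z)\,h(z)&\text{otherwise.}
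\end{cases}
\]
We call $h$ a \emph{potential for $p$ with root $s$} if $h(s)=1$ and, for every $v$ with $h(v)<\infty$, there is a route from $s$ to $v$ all of whose steps $(x,y)$ satisfy
\begin{equation}\label{eq:main}
h(y)\ \geq\ h(x)+c_h(x,y).
\end{equation}
\end{defn}

\begin{theo}[Sharp Local Cut Lemma]\label{theo:main}
Let $(A,F)$ be a random cut that obeys a profile $p$, and let $h$ be a potential for $p$ with root $s$. Then every vertex $v$ with $h(v)<\infty$ satisfies
\[
\Pr(s\in A)\ \geq\ \frac{\Pr(v\in A)}{h(v)}.
\]
\end{theo}

The next theorem shows that this is optimal for every digraph and every profile.

\begin{theo}\label{theo:sharp}
For every $D$, $p$, and $s$, there is a potential $h^*$ for $p$ with root $s$ such that the following holds for each $v\in V$.
\begin{enumerate}[\upshape(a)]
\item If $h^*(v)<\infty$, then some random cut obeying $p$ has $\Pr(s\in A)=\Pr(v\in A)/h^*(v)>0$.
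\item If $h^*(v)=\infty$, then some random cut obeying $p$ has $\Pr(s\in A)=0$ and $\Pr(v\in A)>0$.
\end{enumerate}
In both cases the random cut can be chosen so that $\Pr(e\in F\mid z\in A)\leq p(e,z)$ for all $e\in E$ and $z\in Z(e)$.
\end{theo}

As with Shearer's theorem, optimality is relative to the data. For a particular combinatorial problem, one may still gain by choosing a different probability space or digraph.

\subsection{Proof of the Sharp LCL}

Write $P(v)\coloneqq\Pr(v\in A)$. Let $xy\in E^s$. As $A$ is out-closed, $P(y)-P(x)=\Pr(x\notin A,\,y\in A)$. On this event $F$ meets $E(x,y)$, so the union bound and \eqref{eq:obey} give
\begin{equation}\label{eq:cone}
P(x)\ \leq\ P(y)\ \leq\ P(x)+\sum_{e\in E(x,y)}\ \min_{z\in Z(e)}p(e,z)P(z)\qquad\text{for all }xy\in E^s.
\end{equation}

Let $M$ be the maximum of $P(v)/h(v)$ over the vertices with $h(v)<\infty$. We must show that $M\leq P(s)$, so suppose that $M>P(s)$. Take a route satisfying \eqref{eq:main} from $s$ to a vertex at which $M$ is attained. All values of $h$ and all costs along this route are finite. Let $y$ be its first vertex with $P(y)=Mh(y)$. Then $y\neq s$, and the preceding vertex $x$ has $P(x)<Mh(x)$.

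We claim that $P(y)\leq P(x)+Mc_h(x,y)$. If $yx\in E^s$, this is the first inequality in \eqref{eq:cone}. Otherwise, for each $e\in E(x,y)$ choose $z\in Z(e)$ minimizing $p(e,z)h(z)$. The minimum is finite, so $p(e,z)=0$ or $h(z)<\infty$. In either case $p(e,z)P(z)\leq Mp(e,z)h(z)$, and the claim follows from the second inequality in \eqref{eq:cone}. Therefore
\[
P(y)\ <\ Mh(x)+Mc_h(x,y)\ \leq\ Mh(y).
\]
This contradicts the choice of $y$ and proves Theorem~\ref{theo:main}.\qed

\subsection{Proof of sharpness}

Let $K$ be the set of all functions $P\colon V\to[0,\infty)$ that satisfy \eqref{eq:cone}. The second inequality in \eqref{eq:cone} amounts to one linear inequality for each selection of vertices $z\in Z(e)$, so $K$ is a polyhedral cone. We first show that \eqref{eq:cone} captures everything that the profile says about $P$.

\begin{claim}\label{claim:realize}
If $P\in K$ and $P\leq1$, then there is a random cut with $\Pr(v\in A)=P(v)$ for all $v$, and with $\Pr(e\in F)\leq p(e,z)P(z)$ for all $e$ and all $z\in Z(e)$.
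\end{claim}
\begin{proof}
Let $\xi$ be uniform in $[0,1)$ and put $A\coloneqq\{v:\xi<P(v)\}$. This set is out-closed. For each $xy\in E^s$, by \eqref{eq:cone} we can divide $[P(x),P(y))$ into possibly empty intervals $J_e$, $e\in E(x,y)$, where $J_e$ has length at most $\min_{z\in Z(e)}p(e,z)P(z)$. Put $F\coloneqq\{e:\xi\in J_e\}$. If $x\notin A$ and $y\in A$, then $\xi\in[P(x),P(y))$, so $F$ meets $E(x,y)$.
\end{proof}

Such a random cut obeys $p$ and satisfies the last sentence of Theorem~\ref{theo:sharp}. Next we construct the potential by value iteration, as in dynamic programming.

\begin{claim}\label{claim:iterate}
There are functions $h_1\leq h_2\leq\cdots$ in $K$, with $h_N(s)=1$, whose limit $h^*$ is a potential with root $s$.
\end{claim}
\begin{proof}
For $h\colon V\to[1,\infty]$, let $\Phi(h)(v)$ be $1$ plus the least total $c_h$-cost of a route from $s$ to $v$, or $\infty$ if there is no route. Only the finitely many routes without repeated vertices matter. Hence $\Phi$ is monotone and commutes with nondecreasing limits. Also $\Phi(h)(s)=1$.

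For an integer $N\geq1$, put $h_{N,0}\coloneqq1$ and $h_{N,j+1}\coloneqq\min\{N,\Phi(h_{N,j})\}$. By induction, $h_{N,j}$ is nondecreasing in both indices. The limits $h_N\coloneqq\lim_jh_{N,j}$ and $h^*\coloneqq\lim_Nh_N$ therefore exist and satisfy
\[
h_N=\min\{N,\Phi(h_N)\},\qquad h^*=\Phi(h^*).
\]
If $h^*(v)<\infty$, take a cheapest route from $s$ to $v$ for the costs $c_{h^*}$. Its initial segments are also cheapest, so $h^*$ satisfies \eqref{eq:main} with equality along it. Thus $h^*$ is a potential.

Finally, let $xy\in E^s$ with $x\neq y$. Appending the step $(y,x)$, which has cost $0$, or the step $(x,y)$ to a route shows that
\[
\Phi(h_N)(x)\ \leq\ \Phi(h_N)(y)\ \leq\ \Phi(h_N)(x)+c_{h_N}(x,y).
\]
Both inequalities remain true when $\Phi(h_N)$ is replaced by $\min\{N,\Phi(h_N)\}=h_N$. Hence $h_N\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}]
Consider the linear program of maximizing $P(v)$ subject to $P\in K$ and $P(s)=1$. By Claim~\ref{claim:iterate}, it is feasible and its value is at least $h^*(v)$. If $h^*(v)<\infty$, then the value is at most $h^*(v)$, by Theorem~\ref{theo:main} and Claim~\ref{claim:realize} applied to a small positive multiple of $P$. So some $P\in K$ has $P(s)=1$ and $P(v)=h^*(v)$. If $h^*(v)=\infty$, then the program is unbounded, and an unbounded direction is a function $P\in K$ with $P(s)=0<P(v)$. In both cases, rescale $P$ and apply Claim~\ref{claim:realize}.
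\end{proof}

\subsection{An algorithmic version}\label{subsec:alg}

Let $(A,F)$ be a random cut obeying $p$, defined on a finite space $\Omega$ whose points have positive probability. Let $\varepsilon>0$ and let $h$ be a potential with root $s$ for the profile $(1+\varepsilon)p$. Let $v_0$ be a vertex with $\Pr(v_0\in A)=1$ and $h(v_0)<\infty$.

For each $y\neq s$ with $h(y)<\infty$, take a route from $s$ to $y$ as in Definition~\ref{defn:potential} with the fewest steps, and let $\pi(y)$ be its penultimate vertex. Iterating $\pi$ leads to $s$. If $x=\pi(y)$ and $yx\notin E^s$, then for each $e\in E(x,y)$ fix $z_e\in Z(e)$ minimizing $p(e,z)h(z)$. Put $p_e\coloneqq p(e,z_e)$, and let $\Omega_e$ be the event on the left of \eqref{eq:obey}.

Adapting the resampling oracles of Harvey and Vondr\'ak~\cite{HV} and the charges of~\cite{AIS}, we define an \emph{oracle} for $e$ to be a random map from $\Omega_e$ to the event $\{z_e\in A\}$ whose transition probabilities $\kappa_e$ satisfy
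\begin{equation}\label{eq:oracle}
\sum_{\sigma\in\Omega_e}\Pr(\sigma)\,\kappa_e(\sigma,\sigma')\ \leq\ p_e\Pr(\sigma')\qquad\text{for all }\sigma'\in\Omega.
\end{equation}
By \eqref{eq:obey}, sampling afresh from $\Pr(\,\cdot\mid z_e\in A)$ is always an oracle, though it may be inefficient. Remark~\ref{remk:oracle} gives a more practical one.

The algorithm draws $\sigma$ from $\Omega$ and sets $y\coloneqq v_0$. While $y\neq s$, it makes one of two moves.
\begin{itemize}
\item If $\pi(y)\in A(\sigma)$, it \emph{advances}, replacing $y$ by $\pi(y)$.
\item Otherwise it picks $e\in F(\sigma)\cap E(\pi(y),y)$, applies the oracle for $e$ to $\sigma$, and replaces $y$ by $z_e$.
\end{itemize}
Both moves preserve the property $y\in A(\sigma)$. In the second case there is thus no edge from $y$ to $\pi(y)$, so $E(\pi(y),y)\neq\emptyset$, and $e$ exists because $F$ is an $A$-cut. Moreover, $\Omega_e\neq\emptyset$ forces $p_e>0$ and hence $h(z_e)<\infty$. So the algorithm is well defined, and when it stops we have $s\in A(\sigma)$.

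\begin{theo}\label{theo:alg}
For every integer $r\geq1$, the probability that the algorithm makes at least $r$ oracle calls is at most $h(v_0)(1+\varepsilon)^{-r}$.
\end{theo}
\begin{proof}
A \emph{history} is a finite sequence of moves, each recorded as an advance or as the edge used. Let $w(\gamma)$ be the product of $p_e$ over the calls in a history $\gamma$. By induction on the length of $\gamma$, using \eqref{eq:oracle}, the probability that the run begins with $\gamma$ and is then at the point $\sigma$ is at most $w(\gamma)\Pr(\sigma)$. So the run begins with $\gamma$ with probability at most $w(\gamma)$.

Consider an auxiliary walk that starts at $v_0$. At $y\neq s$, it advances with probability $h(\pi(y))/h(y)$. For each $e\in E(\pi(y),y)$ for which $z_e$ was defined, it uses $e$ to move to $z_e$ with probability $(1+\varepsilon)p_eh(z_e)/h(y)$. Otherwise it halts. These probabilities sum to at most $1$ by \eqref{eq:main}. If $\gamma$ has $r$ calls and ends at $y$, then the walk begins with $\gamma$ with probability
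\[
(1+\varepsilon)^rw(\gamma)\frac{h(y)}{h(v_0)}\ \geq\ \frac{(1+\varepsilon)^rw(\gamma)}{h(v_0)}.
\]
Among the histories that end with their $r$th call, none is a prefix of another. Summing over them gives $\sum_\gamma w(\gamma)\leq h(v_0)(1+\varepsilon)^{-r}$.
\end{proof}

\section{Applications}

\subsection{A special version of the Sharp LCL}\label{subsec:special}

Let $I$ be a finite set, and let $A$ be a random nonempty family of subsets of $I$ that is closed under taking subsets. For each $i\in I$, let $\mathcal{B}(i)$ be a finite indexed family of events, one of which holds whenever $S\in A$ and $S\cup\{i\}\notin A$ for some $S$. Suppose that each $B\in\mathcal{B}(i)$ comes with a number $p_B\geq0$ and a set $X_B\subseteq I$ containing $i$, such that
\begin{equation}\label{eq:pB}
\Pr(B\text{ and }Z\in A)\ \leq\ p_B\Pr(Z\in A)\qquad\text{for all }Z\subseteq I\setminus X_B.
\end{equation}

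\begin{theo}\label{theo:sets}
Let $g\colon\powerset{I}\to[1,\infty)$ have $g(\emptyset)=1$. Suppose that every nonempty $T\subseteq I$ has at least one element $i$ with
\begin{equation}\label{eq:sets}
g(T)\ \geq\ g(T\setminus\{i\})+\sum_{B\in\mathcal{B}(i)}p_B\,g(T\cup X_B).
\end{equation}
Then $\Pr(I\in A)\geq1/g(I)$.
\end{theo}
\begin{proof}
By adding empty events with $p_B=0$, we may assume that each $\mathcal{B}(i)$ is nonempty. Form a digraph on $\powerset{I}$ as follows. For every nonempty $T$, fix an element $i$ satisfying \eqref{eq:sets}. For each $B\in\mathcal{B}(i)$, add an edge $e$ from $T\setminus\{i\}$ to $T$, with $Z(e)\coloneqq\{T\cup X_B\}$ and $p(e,T\cup X_B)\coloneqq p_B$. Let $F$ consist of the edges whose events hold, and let $A'\coloneqq\{T:I\setminus T\in A\}$.

Then $(A',F)$ is a random cut. It obeys $p$ by \eqref{eq:pB}, since $T\in A'$ implies $T\cup X_B\in A'$. By \eqref{eq:sets} and induction on $|T|$, the function $g$ is a potential with root $\emptyset$. As $\Pr(I\in A')=1$, Theorem~\ref{theo:main} gives $\Pr(I\in A)=\Pr(\emptyset\in A')\geq1/g(I)$.
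\end{proof}

Taking $g$ to be a product recovers the form of the LCL used in most applications in~\cite{B}. For $\tau\colon I\to[1,\infty)$, write $\tau(X)\coloneqq\prod_{i\in X}\tau(i)$.

\begin{corl}[Bernshteyn~\cite{B}]\label{corl:product}
If $\tau(i)\geq1+\sum_{B\in\mathcal{B}(i)}p_B\,\tau(X_B)$ for all $i\in I$, then $\Pr(I\in A)\geq1/\tau(I)$.
\end{corl}
\begin{proof}
Take $g(T)\coloneqq\tau(T)$, and note that $\tau(T\cup X_B)\leq\tau(T\setminus\{i\})\,\tau(X_B)$ when $i\in X_B$.
\end{proof}

\begin{remk}\label{remk:oracle}
Suppose that $\Omega$ is a product space with coordinates indexed by $I$, and that each event $\{S\in A\}$ depends only on the coordinates in $S$. Suppose also that $B$ has probability at most $p_B$ given any values of the coordinates outside $X_B$. Then \eqref{eq:pB} holds, and resampling the coordinates in $X_B$ is an oracle in the sense of Subsection~\ref{subsec:alg}.
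\end{remk}

\subsection{The Sharp LCL implies the LCL}\label{subsec:LCL}

\begin{proof}[Proof of Theorem~\ref{theo:LCL}]
For $e\in E(x,y)$, put $Z(e)\coloneqq R_D(y)$ and $p(e,z)\coloneqq\Pr(e\in F\mid z\in A)$. The random cut obeys $p$ by Remark~\ref{remk:cond}. Fix $s\in V$, and let $h(v)\coloneqq\underline{\omega}(s,v)$ for $v\in R_D(s)$ and $h(v)\coloneqq\infty$ otherwise. Note that $h(z)\leq h(x)\,\underline{\omega}(x,z)$ for $z\in R_D(x)$.

Given $v\in R_D(s)$, take a directed $sv$-path with the least product. Each of its edges $xy$ satisfies
\[
h(y)=h(x)\,\omega(xy)\ \geq\ h(x)+\sum_{e\in E(x,y)}\ \min_{z\in Z(e)}p(e,z)\,h(x)\,\underline{\omega}(x,z)\ \geq\ h(x)+c_h(x,y).
\]
So $h$ is a potential with root $s$. If $sv\in E^s$, then $h(v)\leq\omega(sv)$, and Theorem~\ref{theo:main} gives $\Pr(v\in A)\leq\omega(sv)\Pr(s\in A)$.
\end{proof}

\subsection{First example: estimates that the LCL cannot use}\label{subsec:example}

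The preceding proof shows where the LCL loses. It bounds $h(z)$ using a path that passes through $x$, although another path from $s$ to $z$ may be much better. The loss can be total, even if we are allowed to discard edges before applying the LCL.

Let $D$ have the seven vertices $s$, $x_i$, $y_i$, $z_i$ and the ten edges $sx_i$, $x_iy_i$, $y_iz_i$, $y_iz_{3-i}$, where $i\in\{1,2\}$. Fix $0<\varepsilon<1/2$. For each edge $xy$, let $Z(xy)\coloneqq R_D(y)$. Put
\[
p(sx_i,x_i)=p(x_iy_i,z_{3-i})=p(y_iz_i,z_i)\coloneqq\varepsilon,
\]
and give all other entries the trivial value $1$. The function
\[
h(s)=1,\qquad h(x_i)=\frac1{1-\varepsilon},\qquad h(y_i)=\frac1{1-2\varepsilon},\qquad h(z_i)=\frac1{(1-\varepsilon)(1-2\varepsilon)}
\]
satisfies \eqref{eq:main} along both routes $s,x_i,y_i,z_i$. Hence every random cut obeying $p$ has
\[
\Pr(s\in A)\ \geq\ (1-\varepsilon)(1-2\varepsilon)\Pr(z_1\in A).
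\]

Now let $D'$ be any subdigraph containing a directed $sz_1$-path. Suppose that $\omega$ satisfies the hypothesis of the LCL on $D'$, with the conditional probabilities replaced by the bounds $p$. For some $i$, the edge $x_iy_i$ lies in $D'$. Every path leaving $x_i$ begins with this edge, so $\underline{\omega}(x_i,z)\geq\omega(x_iy_i)$ for all $z\in R_{D'}(y_i)$. The inequality for $x_iy_i$ therefore requires some $z\in R_{D'}(y_i)$ with $p(x_iy_i,z)<1$. Thus $z=z_{3-i}$, and $y_iz_{3-i}$ lies in $D'$. But the inequality for that edge reads $\omega(y_iz_{3-i})\geq1+\omega(y_iz_{3-i})$. So no such $\omega$ exists, however small $\varepsilon$ is.

\subsection{Coloring with random palettes}\label{subsec:palettes}

From now on hypergraphs are finite and may have parallel edges. A coloring is \emph{proper} if no edge is monochromatic, and a hypergraph is \emph{true} if all its edges have size at least $3$.

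The remaining results use Section~\ref{sec:main} only through the product potentials of Corollary~\ref{corl:product}. Their gain over~\cite{B} comes from a different probability space, described here, and from an extremal choice of parameters, described in Subsection~\ref{subsec:list}.

Each vertex will draw several colors, as with the multichoice functions of~\cite[Subsection~3.7]{B}. Each edge will be the responsibility of just one of its vertices, its \emph{guard}, which gives up a color if the other two vertices both hold it. This does harm only if the guard loses all its other colors as well. Consequently the risk to the other two vertices can be made exponentially small in the number of colors that the guard holds.

Let $\HH$ be a $3$-uniform hypergraph and let $I\subseteq V(\HH)$. Suppose that each edge is labeled as $e=\{w_e,u_e,a_e\}$ with $w_e,u_e\in I$. The vertex $w_e$ is the guard of $e$. Each vertex $v\notin I$ is precolored, and we set $m_v\coloneqq1$ for it. Each $v\in I$ has a list $L(v)$ of colors, an integer $m_v$ with $1\leq m_v\leq|L(v)|$, and a real number $q_v>0$. For $v\in I$, put
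\[
n_v\coloneqq|L(v)|-m_v+1,\qquad b_v\coloneqq\sum_{e\,:\,w_e=v}m_{a_e}q_{u_e}.
\]

\begin{lemma}\label{lemma:palette}
Suppose that every $v\in I$ satisfies
\begin{equation}\label{eq:palette}
n_v\ \geq\ \frac{m_v}{q_v}+b_v+\sum_{e\,:\,v\in\{u_e,a_e\}}m_{u_e}m_{a_e}q_{w_e}\left(\frac{b_{w_e}}{n_{w_e}}\right)^{m_{w_e}-1},
\end{equation}
where $0^0=1$. Then the precoloring extends to a proper coloring of $\HH$ in which each $v\in I$ has a color from $L(v)$.
\end{lemma}
\begin{proof}
Independently for each $v\in I$, choose a uniformly random sequence of $m_v$ distinct colors from $L(v)$. We call it the \emph{palette} of $v$, and we call its positions \emph{slots}. A precolored vertex has one slot, which holds its color. An edge $e$ \emph{blocks} a color at $w_e$ if that color occurs in the palettes of both $u_e$ and $a_e$.

Let $A$ consist of the sets $S\subseteq I$ such that the palette of each $w\in S$ contains a color that is not blocked at $w$ by any edge $e$ with $e\cap I\subseteq S$. This family contains $\emptyset$ and is closed under taking subsets. The event $\{S\in A\}$ depends only on the palettes in $S$. If $I\in A$, give each vertex of $I$ an unblocked color from its palette. A monochromatic edge would block the color of its guard, so this coloring is proper. It remains to show that $\Pr(I\in A)>0$.

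A \emph{certificate} for $w\in I$ is a sequence of pairs $(e_j,u_j)$, $1\leq j\leq m_w$, where $e_j$ is an edge with guard $w$ and $u_j\in(e_j\cap I)\setminus\{w\}$. Repetitions are allowed. Let $a_j$ be the third vertex of $e_j$. The event $B$ of the certificate is that, for every $j$, the $j$th color of $w$ occurs in the palettes of both $u_j$ and $a_j$. Put
\[
X_B\coloneqq\{w,u_1,\ldots,u_{m_w}\},\qquad p_B\coloneqq\prod_{j=1}^{m_w}\frac{m_{a_j}m_{u_j}}{n_wn_{u_j}}.
\]

\begin{claim}
Given any palettes of the vertices outside $X_B$, the probability of $B$ is at most $p_B$. In particular, \eqref{eq:pB} holds.
\end{claim}
\begin{proof}
For each $j$, specify the slots of $u_j$ and $a_j$ that are to hold the $j$th color of $w$. There are $\prod_jm_{a_j}m_{u_j}$ specifications. The colors of $w$ are distinct, so we may ignore those that use a slot twice. Fix one of the others, and reveal all slots except the slots of $w$ and the $m_w$ slots specified for the vertices $u_j$. This reveals all palettes outside $X_B$. It also reveals the slots specified for the vertices $a_j$, and these prescribe the colors of all $2m_w$ hidden slots. Now reveal the hidden slots one at a time. Given any other slots, a slot of a vertex $v\in I$ is uniform on at least $n_v$ colors. So all prescriptions are met with probability at most $\prod_j(n_wn_{u_j})^{-1}$.
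\end{proof}

Call a pair $(e,u)$ \emph{standard} if $u=u_e$. For $v\in I$, let $\mathcal{B}(v)$ consist of the events of
\begin{enumerate}[(i)]
\item the certificates for $v$ in which all pairs are standard, and
\item the certificates for vertices $w\neq v$ in which one pair has the form $(e,v)$ and all other pairs are standard.
\end{enumerate}
In both cases $v\in X_B$. Suppose that $S\in A$ and $S\cup\{v\}\notin A$. Then some $w\in S\cup\{v\}$ has all its colors blocked by edges $e$ with $e\cap I\subseteq S\cup\{v\}$. If $w=v$, an event of type~(i) holds. If $w\neq v$, then one of the blocking edges contains $v$, since $S\in A$, and an event of type~(ii) holds.

Let $\tau(v)\coloneqq q_vn_v/m_v$. By \eqref{eq:palette}, $\tau(v)\geq1$ and $b_v\leq n_v$. For any certificate for $w$,
\[
p_B\,\tau(X_B)\ \leq\ p_B\,\tau(w)\prod_{j=1}^{m_w}\tau(u_j)\ =\ \tau(w)\prod_{j=1}^{m_w}\frac{m_{a_j}q_{u_j}}{n_w}.
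\]
Hence the sum of $p_B\tau(X_B)$ over the certificates of type~(i) is at most
\[
\tau(v)\left(\frac{b_v}{n_v}\right)^{m_v}\ \leq\ \frac{\tau(v)}{n_v}\,b_v.
\]
For type~(ii), fix an edge $e=\{w,v,a\}$ with guard $w$. The pair $(e,v)$ has $m_w$ possible positions, so the corresponding certificates contribute at most
\[
\tau(w)\,m_w\,\frac{m_aq_v}{n_w}\left(\frac{b_w}{n_w}\right)^{m_w-1}
=\ \frac{\tau(v)}{n_v}\,m_vm_aq_w\left(\frac{b_w}{n_w}\right)^{m_w-1}.
\]
Finally, $1=(\tau(v)/n_v)(m_v/q_v)$. Multiplying \eqref{eq:palette} by $\tau(v)/n_v$ therefore gives the hypothesis of Corollary~\ref{corl:product}.
\end{proof}

\subsection{List colorings of sparse hypergraphs}\label{subsec:list}

The \emph{edge density} $\ed(\HH)$ is the maximum, over nonempty vertex sets $S$, of the number of edges contained in $S$ divided by $|S|$. Let $\chi_\ell$ denote the list chromatic number. Anholcer et al.~\cite{Anh} showed that $\chi_\ell(\HH)\leq2\lceil\ed(\HH)\rceil+1$ when all edges have size at least $2$, and complete graphs show that the factor $2$ is needed in that generality. Cherkashin and Gordeev~\cite{CG} proved that $\chi_\ell(\HH)\leq\lceil\ed(\HH)\rceil+1$ if $\HH$ is $2$-colorable. We show that the latter bound holds for all true hypergraphs, up to an additive constant.

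An \emph{orientation} assigns each edge to one of its vertices. We write $d(v)$ for the number of edges assigned to $v$. For an integer $k\geq3$, put
\[
c(k)\coloneqq\min\{25,\ \lceil3\ln k\rceil\}.
\]

\begin{theo}\label{theo:list}
Let $k\geq3$ and let $\HH$ be a true hypergraph with an orientation. Suppose that each vertex $v$ has a nonempty list $L(v)$ of at most $k$ colors, and that $|L(v)|\geq d(v)+c(k)$ whenever $d(v)>0$. Then $\HH$ has a proper coloring from these lists.
\end{theo}

Hall's theorem gives an orientation with $d(v)\leq\lceil\ed(\HH)\rceil$ for all $v$, so we obtain the following.

\begin{corl}
Every true hypergraph $\HH$ satisfies $\chi_\ell(\HH)\leq\lceil\ed(\HH)\rceil+25$.
\end{corl}

Only the additive constant can be improved. Indeed, Wood~\cite{W} constructed $d$-degenerate $3$-uniform hypergraphs with chromatic number $d+1$ for every $d$, and these have edge density at most $d$.

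Following the strategy of Kostochka and Stiebitz~\cite{KS}, we look for a nonempty set $I$ to which every proper coloring of the other vertices extends. They find such a set by deleting vertices of large weighted degree. We instead give each vertex a real \emph{level} in $(0,1]$ by maximizing a suitable function. The set $I$ will consist of the vertices of level less than $1$, and the levels will determine the parameters in Lemma~\ref{lemma:palette}.

We first define these parameters. For integers $j\geq12$, let $\theta_j\coloneqq j2^{-j}/18$. This sequence decreases to $0$, and $\theta_{12}=1/6144$. For $t\in(0,1]$, put
\[
(m(t),q(t))\coloneqq
\begin{cases}
(1,\ 2t/5)&\text{if }t\geq\theta_{12},\\
(j,\ 1/(90j))&\text{if }\theta_j\leq t<\theta_{j-1},\ j\geq13,
\end{cases}
\qquad
\rho(t)\coloneqq\frac{m(t)}{q(t)}+m(t)-1.
\]
The function $m$ is nonincreasing, $\rho$ is right-continuous, and by the choice of $\theta_j$,
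\begin{equation}\label{eq:discount}
m(t)^2\,q(t)\,2^{1-m(t)}\ \leq\ \frac{2t}{5}.
\end{equation}

\begin{claim}\label{claim:integral}
For each $k\geq3$ there is $\delta\in(0,1)$ with $\delta k+\int_\delta^1\rho(t)\,dt<c(k)$.
\end{claim}
\begin{proof}
For $j\geq13$, the interval $[\theta_j,\theta_{j-1})$ has length $(j-2)2^{-j}/18$, and on it $\rho=90j^2+j-1\leq91j^2$. On $[\theta_{12},1]$ we have $\rho(t)=5/(2t)$. Hence
\[
\int_0^1\rho(t)\,dt\ \leq\ \frac52\ln6144+\frac{91}{18}\sum_{j\geq13}\frac{j^2(j-2)}{2^j}
\ =\ \frac52\ln6144+\frac{91}{18}\cdot\frac{2438}{4096}\ <\ 21.81+3.01.
\]
So $\delta=1/(10k)$ works if $c(k)=25$. Otherwise $\ln k\leq8$, and $\delta\coloneqq5/(2k)$ lies in $[\theta_{12},1)$. Then
\[
\delta k+\int_\delta^1\rho(t)\,dt\ =\ \frac52+\frac52\ln\frac{2k}5\ <\ \frac52\ln k+\frac14\ <\ 3\ln k.\qedhere
\]
\end{proof}

Next, define a symmetric function on $(0,1]^3$ by
\[
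\Psi(x,y,z)\coloneqq\frac15\left(\frac1x+\frac1y+\frac1z-2\right)^{-1}+\frac25\min\{x(y+z),\ y(x+z),\ z(x+y)\}.
\]
It is continuous and positive, and $\Psi(x,1,1)=x$.

\begin{claim}\label{claim:derivative}
For $x<1$, the right derivative $\lambda$ of $\Psi(x,y,z)$ with respect to $x$ exists and has the following properties:
\begin{enumerate}[\upshape(a)]
\item $\lambda\geq\frac25\min\{y,z\}$;
\item if $x<\min\{y,z\}$, then $\lambda\geq\frac45\min\{y,z\}$;
\item if $x\leq\min\{y,z\}$, then $\lambda\geq\frac1{45}$;
\item if $y=z=1$, then $\lambda=1$.
\end{enumerate}
\end{claim}
\begin{proof}
The derivative of the first summand is $\frac15(1+x/y+x/z-2x)^{-2}$. It is positive, and it is at least $1/45$ if $x\leq\min\{y,z\}$. The three terms in the minimum are affine in $x$, with slopes $y+z$, $y$, and $z$. This proves (a) and (c). If $x<\min\{y,z\}$, then the first of these terms is strictly the smallest, which gives (b). Part (d) follows from $\Psi(x,1,1)=x$.
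\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:list}]
Replace each edge by a $3$-element subset containing the vertex to which it is assigned. A proper coloring of the resulting hypergraph is proper for $\HH$, so we may assume that $\HH$ is $3$-uniform. We use induction on the number of vertices. Let $U\coloneqq\{v:d(v)>0\}$. If $U=\emptyset$, there are no edges and we are done, so assume that $U\neq\emptyset$.

\emph{Choosing the levels.} Take $\delta$ from Claim~\ref{claim:integral}. For $\mathbf{t}=(t_v)\in[\delta,1]^U$, extended by $t_v\coloneqq1$ for $v\notin U$, let
\[
\Theta(\mathbf{t})\coloneqq\sum_{\{u,v,w\}\in E(\HH)}\Psi(t_u,t_v,t_w)-\sum_{v\in U}\int_\delta^{t_v}\bigl(|L(v)|-\rho(t)\bigr)\,dt.
\]
This function is continuous, so we may fix a point $\mathbf{t}$ at which it is largest. We have $\Theta(\delta,\ldots,\delta)>0$, whereas
\[
\Theta(1,\ldots,1)=\sum_{v\in U}\left(d(v)-(1-\delta)|L(v)|+\int_\delta^1\rho\right)\leq|U|\left(\delta k+\int_\delta^1\rho-c(k)\right)<0.
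\]
Hence $I\coloneqq\{v:t_v<1\}$ is nonempty. For $v\in I$ and $e\ni v$, let $\lambda(e,v)$ be the right derivative at $\mathbf{t}$, with respect to $t_v$, of the term of $\Theta$ that belongs to $e$. Increasing $t_v$ cannot increase $\Theta$, so
\begin{equation}\label{eq:optimal}
|L(v)|\ \geq\ \rho(t_v)+\sum_{e\ni v}\lambda(e,v)\qquad\text{for all }v\in I.
\end{equation}

\emph{Coloring outside $I$.} Deleting $I$ and all edges that meet it preserves the hypotheses. By induction, the remaining hypergraph has a proper coloring $\psi$ from its lists. For every edge $e$ with $e\cap I=\{v\}$, remove from $L(v)$ the $\psi$-color of one of the other vertices of $e$, if it is present. Call the resulting lists $L'(v)$. No such edge can become monochromatic when $I$ is colored from $L'$.

Let $E'$ be the set of edges with at least two vertices in $I$. We will apply Lemma~\ref{lemma:palette} to these edges, the lists $L'$, and the precoloring $\psi$. Put $m_v\coloneqq m(t_v)$ and $q_v\coloneqq q(t_v)$, so that $m_v=1$ outside $I$. An edge with $e\cap I=\{v\}$ has $\lambda(e,v)=1$ by Claim~\ref{claim:derivative}(d). Thus \eqref{eq:optimal} gives
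\begin{equation}\label{eq:room}
n_v\coloneqq|L'(v)|-m_v+1\ \geq\ \frac{m_v}{q_v}+\sum_{e\in E'\,:\,v\in e}\lambda(e,v)\qquad\text{for all }v\in I.
\end{equation}
In particular $n_v>0$, so $m_v\leq|L'(v)|$. Label each $e\in E'$ so that $t_{w_e}\leq t_{u_e}\leq t_{a_e}$. Then $w_e,u_e\in I$. It remains to compare the contribution of each edge to \eqref{eq:palette} with its contribution to \eqref{eq:room}. For a fixed $e\in E'$, write $w$, $u$, $a$ for $w_e$, $u_e$, $a_e$.

\emph{The contribution at the guard.} We claim that
\begin{equation}\label{eq:guard}
m_aq_u\leq\lambda(e,w),\qquad\text{and}\qquad m_aq_u\leq\tfrac12\lambda(e,w)\ \text{ if }m_w>1.
\end{equation}
If $t_u<\theta_{12}$, then $m_aq_u\leq m_uq_u=1/90$, and both inequalities follow from Claim~\ref{claim:derivative}(c). If $t_u\geq\theta_{12}$, then $m_aq_u=2t_u/5$, and the first inequality follows from Claim~\ref{claim:derivative}(a). If in addition $m_w>1$, then $t_w<\theta_{12}\leq t_u$, and the second follows from Claim~\ref{claim:derivative}(b). This proves \eqref{eq:guard}.

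Summing \eqref{eq:guard} over the edges with guard $w$ and using \eqref{eq:room}, we get $b_w\leq n_w/2$ whenever $m_w>1$. So $(b_w/n_w)^{m_w-1}\leq2^{1-m_w}$ in all cases.

\emph{The contribution at the other vertices.} Let $v\in\{u,a\}\cap I$. Since $m_u,m_a\leq m_w$, inequality \eqref{eq:discount} and Claim~\ref{claim:derivative}(a) give
\begin{equation}\label{eq:others}
m_um_aq_w\left(\frac{b_w}{n_w}\right)^{m_w-1}\leq\ m_w^2\,q_w\,2^{1-m_w}\ \leq\ \frac{2t_w}5\ \leq\ \lambda(e,v).
\end{equation}

Together, \eqref{eq:room}, \eqref{eq:guard}, and \eqref{eq:others} imply \eqref{eq:palette}. By Lemma~\ref{lemma:palette}, $\psi$ extends to $I$, using the lists $L'$, with no monochromatic edge in $E'$. This is a proper coloring of $\HH$.
\end{proof}

\subsection{Color-critical hypergraphs}\label{subsec:critical}

A hypergraph is \emph{$(k+1)$-critical} if it has no proper $k$-coloring, while all its proper subhypergraphs have one. Abbott and Hare~\cite{AH} and Abbott, Hare, and Zhou~\cite{AHZ} constructed $(k+1)$-critical true hypergraphs with about $k-1$ edges per vertex. The lower bounds on this ratio in~\cite{KS} and~\cite{B} are $k-3k^{2/3}$ and $k-4\sqrt{k}$, respectively. The next theorem reduces the gap to a constant. As $\lceil3\ln k\rceil<4\sqrt{k}$, it improves the bound of~\cite{B} for every $k\geq3$.

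\begin{theo}\label{theo:critical}
Let $k\geq3$. A $(k+1)$-critical true hypergraph on $n$ vertices has more than
\[
\bigl(k-\min\{25,\lceil3\ln k\rceil\}\bigr)\,n\ \geq\ (k-25)\,n
\]
edges.
\end{theo}
\begin{proof}
Let $\HH$ be such a hypergraph and put $d\coloneqq k-c(k)$. Suppose that $\HH$ has at most $dn$ edges. It has at least one edge, so $d\geq1$. For $S\subseteq V(\HH)$, let $f(S)$ be the number of edges that meet $S$. Choose an inclusion-minimal nonempty set $W$ with $f(W)\leq d|W|$. Such a set exists, because $V(\HH)$ satisfies this inequality.

If $S\subseteq W$ is nonempty, then $f(W\setminus S)\geq d|W\setminus S|$ by minimality. So the number of edges $e$ with $\emptyset\neq e\cap W\subseteq S$ is
\[
f(W)-f(W\setminus S)\ \leq\ d|S|.
\]
By Hall's theorem, applied with $d$ copies of each vertex of $W$, we can assign each edge $e$ that meets $W$ to a vertex of $e\cap W$ so that no vertex receives more than $d$ edges.

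By criticality, the hypergraph obtained by deleting $W$ and the edges that meet it has a proper $k$-coloring $\psi$. Give each $v\notin W$ the list $\{\psi(v)\}$, and give each $v\in W$ the list of all $k=d+c(k)$ colors. Theorem~\ref{theo:list}, applied to the edges that meet $W$, extends $\psi$ to a proper $k$-coloring of $\HH$. This is a contradiction.
\end{proof}

We have not optimized the constant $25$, and we do not know its best possible value.

\begin{thebibliography}{99}

\bibitem{AH} H.~L. Abbott and D.~R. Hare. Sparse color-critical hypergraphs. \emph{Combinatorica} 9 (1989).

\bibitem{AHZ} H.~L. Abbott, D.~R. Hare, and B. Zhou. Sparse color-critical graphs and hypergraphs with no short cycles. \emph{J. Graph Theory} 18 (1994).

\bibitem{AIS} D. Achlioptas, F. Iliopoulos, and A. Sinclair. Beyond the Lov\'asz Local Lemma: point to set correlations and their algorithmic applications. \emph{Proc. FOCS} 2019. arXiv:1805.02026.

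\bibitem{Anh} M. Anholcer, B. Bosek, G. Gutowski, M. Laso\'n, J. Przyby\l{}o, O. Serra, M. Tuczy\'nski, L. Vena, and M. Zaj\c{a}c. Alon--Tarsi for hypergraphs. arXiv:2501.00157.

\bibitem{B} A. Bernshteyn. The Local Cut Lemma. \emph{European J. Combin.} 63 (2017). arXiv:1601.05481.

\bibitem{CG} D. Cherkashin and A. Gordeev. On list chromatic numbers of 2-colorable hypergraphs. arXiv:2102.02746.

\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, North-Holland, 1975.

\bibitem{GK} C. Gruber and H. Kunz. General properties of polymer systems. \emph{Comm. Math. Phys.} 22 (1971).

\bibitem{HV} N.~J.~A. Harvey and J. Vondr\'ak. An algorithmic proof of the Lov\'asz Local Lemma via resampling oracles. \emph{SIAM J. Comput.} 49 (2020).

\bibitem{KS} A.~V. Kostochka and M. Stiebitz. On the number of edges in colour-critical graphs and hypergraphs. \emph{Combinatorica} 20 (2000), 521--530.

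\bibitem{MT} R.~A. Moser and G. Tardos. A constructive proof of the general Lov\'asz Local Lemma. \emph{J. ACM} 57 (2010).

\bibitem{R} M. Rosenfeld. Another approach to non-repetitive colorings of graphs of bounded degree. \emph{Electron. J. Combin.} 27 (2020).

\bibitem{SS} A.~D. Scott and A.~D. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J. Stat. Phys.} 118 (2005). arXiv:cond-mat/0309352.

\bibitem{Sh} J.~B. Shearer. On a problem of Spencer. \emph{Combinatorica} 5 (1985).

\bibitem{WW} I.~M. Wanless and D.~R. Wood. A general framework for hypergraph colouring. arXiv:2008.00775.

\bibitem{W} D.~R. Wood. Hypergraph colouring and degeneracy. arXiv:1310.2972.

\end{thebibliography}

\end{document}
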